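\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\kk{\mathfrak k}
\def\p{\mathfrak p}
\def\el{\mathfrak l}
\def\s{\mathfrak s}
\def\ct{\mathfrak t}
\def\z{\mathfrak z}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\dist{{\rm dist}}
\def\vol{{\rm vol}}
\def\rk{{\rm rk}\,}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{3cm}
\begin{center}
{\Large\bf Nested T-duality: either way, never both}
\end{center}
\vspace{1cm}
\begin{abstract}
We prove Klim\v c\'\i k's conjecture that the ordinary and the twisted boundary WZW models are never nested in each other simultaneously. The proof covers all branes in all simple, simply connected compact groups. On the other hand, each of the two nestings occurs separately for every group with an outer involution: it suffices that the branes be symmetric spaces. For $SU(3)$ we determine all pairs of branes which admit a nested duality. They include twisted branes which had previously been excluded.
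\end{abstract}
\end{titlepage}

\section{Introduction}

In 2005, Klim\v c\'\i k \cite{K} studied the open string version of the Kiritsis-Obers duality \cite{KO}, which should relate WZW strings ending on conjugacy classes to those ending on twisted conjugacy classes. He traced the obstruction to a single Lie algebra valued zero mode. For special branes, the gauge symmetry of one of the two models removes the obstruction, and this model is then said to be nested in the other. For $SU(3)$, he found two families of branes for which the ordinary model is nested in the twisted one, and he concluded that the opposite nesting does not occur for this group. He also conjectured that no brane configuration admits both nestings at once.

In this article we settle the conjecture and extend the nested duality to all groups and to both directions. Throughout, $G$ is a simple, connected, simply connected compact Lie group. We call a brane {\it symmetric} if its (twisted) centralizer is the fixed point group of an involution of $G$. We shall establish the following statements.

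\medskip\noindent{\bf A.} {\it Consider the ordinary model and the model twisted by an involution of $G$. If both branes of either model are symmetric, then they have representatives for which this model is nested in the other one.}

\medskip\noindent{\bf B.} {\it Let $\xi_1,\xi_2$ be automorphisms of $G$ such that $\xi_1^{-1}\xi_2$ is outer. Suppose that both are involutive, or that one of them is inner. Then there is no configuration of branes for which the $\xi_1$-model and the $\xi_2$-model are each nested in the other.}

\medskip\noindent{\bf C.} {\it For $G=SU(3)$, a pair of ordinary or of twisted branes has representatives for which its model is nested in the model of the other type if and only if the dimensions of the two branes add up to at most ten.}

\medskip
Statement B contains the conjecture of \cite{K}. (If $\xi_1^{-1}\xi_2$ is inner, the two families of branes are just translates of each other.) Statement C corrects the conclusion of \cite{K} about the twisted $SU(3)$ model.

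The nesting condition amounts to a factorization of $G$ into three subgroups, and some factorizations of this kind have been studied since 2005. Kobayashi \cite{Ko} and Tanaka \cite{T} classified those in which the outer factors are Levi subgroups and the middle factor is fixed by the Chevalley involution. Pawlowski \cite{P} recently gave a necessary condition for $G=KxKyK$ with $K$ a symmetric subgroup. He found all solutions for $G=SU(n)$ and $K=SO(n)$, $Sp(n/2)$ or $S(U(n/2)\times U(n/2))$. The corresponding special cases of A and C follow from these works. Behind A is the more general fact that $G=K_\pi xHyK_0$ has a solution $x,y$ for {\it any} three symmetric subgroups of any $G$. We derive it by adapting Frankel's argument for minimal hypersurfaces \cite{F} to higher codimension. We know of no earlier result in the direction of B beyond \cite{K}.

We proceed as follows. After reviewing the nesting condition, we prove A in Section 3. In Section 4 we extract two invariants from the strings of almost minimal length. In Section 5 we show that a two-way duality must preserve them, which proves B except for a few branes in $E_6$ and $Spin(8)$. These are treated in Section 6, and the last section deals with $SU(3)$.

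\section{Review of the nested duality}

We fix a scalar product on $\g=Lie(G)$ invariant under all automorphisms, and we use the associated bi-invariant metric on $G$. Lie algebras are denoted by gothic letters, and $\ominus$ stands for the orthogonal complement.

The boundary WZW model \cite{GTT,K} is specified by an automorphism $\xi$ and by two elements $m_0,m_\pi\in G$. The end-point $a\in\{0,\pi\}$ of the string moves on the brane
$$C_a=\{\xi(s)m_as^{-1};\ s\in G\}\cong G/K_a .$$
Here the twisted centralizer $K_a$ is the fixed point group of the automorphism $\tau_a=\Ad_{m_a}^{-1}\circ\xi$. Replacing the representative $m_a$ by $\xi(s)m_as^{-1}$ replaces $K_a$ by $sK_as^{-1}$.

It is shown in \cite{K} that two models with the same $m_0,m_\pi$ and with automorphisms $\xi_1,\xi_2$ have the same 2-form, Hamiltonian and boundary conditions on the slice $\xi_1(\chi)=\xi_2(\chi)$. Here $\chi\in\g$ is a zero mode conjugate to an element of the Weyl alcove. The element $g=e^{\pi\chi}$ is arbitrary, and the gauge group $K^i_\pi\times K^i_0$ of the $i$-th model acts on it by $g\to t_\pi gt_0^{-1}$. The $i$-th model is {\it nested} in the other one if all its gauge orbits meet the slice. We use the word in exactly this sense. Set
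$$\theta=\xi_1^{-1}\xi_2,\qquad H=\{r\in G;\ \theta(r)=r\},\qquad \p=\g\ominus\h .$$
The image of the slice in $G$ is $H$. Indeed, $\chi$ is unique, hence $\theta$-invariant, when $g\in H$ is regular in $G$. Such $g$ are dense in $H$ by fact (i) below, and the rest follows by compactness. Thus the $i$-th model is nested if and only if
\begin{equation}
K^i_\pi\,H\,K^i_0=G. \label{nest}
\end{equation}

The monodromy of the chiral current is conjugate to
$$\Phi_i(g)=m_0^{-1}\xi_i(g)^{-1}m_\pi g,$$
and the set of all monodromies is the conjugation invariant set $\Sigma_i=(C^i_0)^{-1}C^i_\pi$. Note that
\begin{equation}
\Phi_i(t_\pi gt_0^{-1})=t_0\Phi_i(g)t_0^{-1},\qquad \Phi_1(r)=\Phi_2(r)\quad{\rm for}\ r\in H. \label{mon}
\end{equation}

We shall need two standard facts (see \cite{St}, Chapter 8 of \cite{Kac} and Section 2 of \cite{M}).

\medskip\noindent(i) Let $\tau$ be an automorphism of $G$ and $\sigma$ the diagram automorphism in its outer class. The fixed point group of $\tau$ is connected and contains regular elements of $G$. Its rank is the number of orbits of $\sigma$ on the Dynkin diagram. Its own diagram is a proper subdiagram of the affine diagram twisted by $\sigma$. In particular, its dimension is at most $N(N+1)/2$ for outer automorphisms of $SU(N)$, at most $52$ for outer automorphisms of $E_6$, and at most $14$ if $\sigma$ is a triality.

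\medskip\noindent(ii) Let $\ct_0$ be a Cartan subalgebra of $\kk_0$. The torus $m_0\exp\ct_0$ meets all $\xi$-conjugacy classes, and it does so orthogonally. It identifies the space of classes isometrically with $\ct_0/W$, where $W$ is a discrete affine reflection group. The stabilizer of $0$ in $W$ is the Weyl group of $K_0$.

\section{Symmetric branes}

Let $\theta$ be an involution, so that $G/H$ is a symmetric space of positive Ricci curvature. Let $K$ be the fixed point group of another involution. A $K$-orbit of largest volume among those of maximal dimension in $G/H$ is a minimal submanifold \cite{HL}. We denote such an orbit by $A$.

We need two properties of $A$ (cf.\ \cite{GT}). To check them at a given point, we conjugate $K$ so that this point becomes the origin. The normal space of $A$ there is $\p\cap\kk^\perp$.

First, {\it the normal space is Abelian}. If $Y,Z$ are normal, then $[Y,Z]\in\h\cap\kk$. This isotropy algebra acts trivially on the normal space, since $A$ has maximal dimension. Hence $|[Y,Z]|^2=\la[[Y,Z],Y],Z\ra=0$.

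Secondly, let $v\in\p$ be tangent to $A$, so that $w+v\in\kk$ for some $w\in\h$. The curve $e^{t(w+v)}H$ has acceleration $[w,v]$ at $t=0$. The second fundamental form therefore satisfies $\la{\rm II}(v,v),Y\ra=\la w,[v,Y]\ra$ for normal $Y$, and so
\begin{equation}
\la{\rm II}(v,v),Y\ra=0\qquad{\rm if}\quad[v,Y]=0. \label{II}
\end{equation}

Now let $A_0,A_\pi$ be two such minimal orbits, belonging to any two symmetric subgroups. We claim that they intersect. If not, there is a shortest unit speed geodesic $\gamma:[0,\ell]\to G/H$ from $A_0$ to $A_\pi$, and it is normal to both. The operator $R=R(\cdot,\dot\gamma)\dot\gamma=-(\ad\,\dot\gamma)^2$ is parallel along $\gamma$. Choose a parallel orthonormal frame $e_j$ of its image. At each end the normal space lies in $\ker R$, so the $e_j$ are tangent to the orbit. They are thus admissible variations of $\gamma$, and the second variations of the length add up to
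\begin{equation}
-\ell\,{\rm Ric}(\dot\gamma,\dot\gamma)+\sum_j\la{\rm II}(e_j,e_j),\dot\gamma\ra\Big|^\ell_0 . \label{var}
\end{equation}
The tangent vectors of the orbit which are orthogonal to all $e_j$ commute with $\dot\gamma$. By (\ref{II}), each boundary term in (\ref{var}) is therefore the full trace of $\la{\rm II},\dot\gamma\ra$, which vanishes by minimality. Thus (\ref{var}) is negative, and $\gamma$ is not shortest.

Suppose that $K_0$ and $K_\pi$ are symmetric, with minimal orbits $A_a=K_ax_aH/H$. For every $g\in G$, the translate $gA_0$ is a minimal orbit of $gK_0g^{-1}$ and so it meets $A_\pi$. This means that $g\in K_\pi x_\pi Hx_0^{-1}K_0$, whence
$$(x_\pi^{-1}K_\pi x_\pi)\,H\,(x_0^{-1}K_0x_0)=G .$$
This is (\ref{nest}) for the representatives $\xi(x_a)^{-1}m_ax_a$. The argument works equally for $\xi=id$ and for $\xi=\theta$, so A is proved.

In particular, a twisted model is nested in an ordinary one for every $G$ with an outer involution $\theta$, since the twisted class of the unit element is $G/H$. The two ends may also lie on different branes, such as $SU(2n)/SO(2n)$ and $SU(2n)/Sp(n)$.

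\section{Shortest strings}

In this section we consider a single model and write $\tau=\tau_0$. We assume that the representatives realize the distance between the branes:
\begin{equation}
m_\pi=m_0e^X,\qquad |X|=\dist(C_0,C_\pi). \label{short}
\end{equation}
Let $G_X$ be the centralizer of $X$ and set $\el=\kk_0\cap\g_X$.

Take any $Y\in\g$ with $m_0e^Y\in C_\pi$. The function $\dist(\cdot,C_0)$ is 1-Lipschitz and constant on the $\xi$-conjugacy classes. Along the path $m_0e^{sY}$, it therefore grows at most at the rate $|P_sY|$, where $P_s$ projects on the normal space of the class through $m_0e^{sY}$. In the left trivialization, this normal space is the fixed space of the orthogonal map $T_s=e^{-s\,\ad Y}\tau$. Since $T_s^{-1}Y=\tau^{-1}Y$, we have
$$|Y-\tau Y|=|(1-T_s^{-1})(Y-P_sY)|\le2|Y-P_sY| .$$
Hence $|P_sY|^2\le|Y|^2-{1\over4}|Y-\tau Y|^2$, and integration over $s\in[0,1]$ gives
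\begin{equation}
|Y-\tau Y|^2\le4\,(|Y|^2-|X|^2). \label{est}
\end{equation}
In particular $\tau X=X$. Thus $\tau$ preserves $\g_X$, and $\el$ contains a Cartan subalgebra $\ct_0\ni X$ of $\kk_0$.

Next we show that, for small $\e$,
\begin{equation}
m_0e^Y\in C_\pi,\ \ |Y|^2\le|X|^2+\e^2\quad\Longrightarrow\quad\Ad_tY=X+O(\e)\ \ {\rm for\ some}\ t\in K_0. \label{near}
\end{equation}
The hypotheses are invariant under $\Ad\,K_0$. By (\ref{est}), $Y$ is within $O(\e)$ of $\kk_0$, so we may assume that it is within $O(\e)$ of $\ct_0$. By (ii), it is then within $O(\e)$ of $wX$ for some $w\in W$. The orbit $WX$ is discrete, so for small $\e$ the point $wX$ is, like $X$, one of its points nearest to $0$. No wall strictly separates such a point from $0$, so it lies in a closed alcove containing $0$. The Weyl group of $K_0$ permutes these alcoves transitively. Hence $wX$ is $K_0$-conjugate to $X$, which gives (\ref{near}).

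\medskip
Our first invariant is the Haar volume of the set
$$B_\e=\{g\in G;\ \dist(1,\Phi(g))^2\le|X|^2+\e^2\}.$$
It is proportional to the invariant volume of the set of those $y\in C_\pi$ for which $\dist(m_0,y)^2\le|X|^2+\e^2$. By (\ref{near}), the latter set lies in a tube of radius $O(\e)$ around the $K_0$-orbit $\{m_0te^Xt^{-1}\}$. It also contains a tube of radius proportional to $\e$, since the first variation of the energy of a shortest geodesic vanishes. Thus $\vol\,B_\e\asymp\e^\kappa$, where $\kappa$ is the codimension of this orbit in $C_\pi$. The symbol $\asymp$ means that the ratio stays between two positive constants.

The isotropy algebra of the orbit is $\kk_0\cap\g_{e^X}$, where $\g_{e^X}$ is the centralizer of $e^X$. By (\ref{est}), $\tau$ fixes $\Ad_gX$ for every $g$ commuting with $e^X$. Therefore it fixes $[\g_{e^X},X]=\g_{e^X}\ominus\g_X$ pointwise, and we obtain
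\begin{equation}
\vol\,B_\e\asymp\e^\kappa,\qquad\kappa=\dim G-\dim K_0-\dim K_\pi+\dim\el+\dim(\g_{e^X}\ominus\g_X). \label{vol}
\end{equation}

Our second invariant is the closed cone
$$\Gamma=\Ad_{G_X}(\g_X\ominus\el).$$
We claim that {\it $\Gamma$ is determined by $X$ and by the set of monodromies $\Sigma$}. More precisely, a vector $\eta\in\g_X$ orthogonal to $X$ belongs to $\Gamma$ if and only if there is a family
\begin{equation}
Y_\e=X+\e\eta+O(\e^2)\in\g_X\qquad{\rm with}\quad e^{Y_\e}\in\Sigma. \label{fam}
\end{equation}
Indeed, $\g_X\ominus\el=(1-\tau)\g_X$ and $\Phi(e^{\e\zeta})=e^{-\e\tau\zeta}e^Xe^{\e\zeta}$. Taking $\zeta\in\g_X$ and conjugating by $G_X$, we get such a family for every $\eta\in\Gamma$.

Conversely, given (\ref{fam}), we have $|Y_\e|^2=|X|^2+O(\e^2)$. By (\ref{near}), $Y_\e$ is conjugate to some $X+\delta$ with $\delta=O(\e)$ and $m_0e^{X+\delta}\in C_\pi$. This point of $C_\pi$ is within $O(\e)$ of $m_\pi$, so $e^{X+\delta}=e^{-\tau\zeta}e^Xe^\zeta$ for some $\zeta=O(\e)$. We expand to first order and take the components along $\g_X$, which gives
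$$\delta_X=(1-\tau)\zeta_X+O(\e^2).$$
A neighbourhood of $X$ in $\g_X$ is a slice for the adjoint action. Hence $X+\delta$ is conjugate to an element $X+\delta_X+O(\e^2)$ of $\g_X$, and this element is $G_X$-conjugate to $Y_\e$. Thus $\e\eta$ is within $O(\e^2)$ of $\Gamma$, and so $\eta\in\Gamma$.

\section{Obstruction to two-way duality}

In this section and the next, we adopt the hypotheses of B, suppose that (\ref{nest}) holds for both $i=1$ and $i=2$, and derive a contradiction.

Since $\theta=(\tau^1_a)^{-1}\tau^2_a$, the group $S_a=H\cap K^i_a$ does not depend on $i$. Let $U^1_a$ be the orthogonal projection of $\kk^1_a$ on $\p$, and let $U^2_a=(1-\theta)\kk^2_a\subset\p$. Then $\dim U^i_a=\dim K^i_a-\dim S_a$. For $Y\in\kk^1_a$ and $Z\in\kk^2_a$ we have
$$\la Y,\theta Z\ra=\la\tau^1_aY,\tau^2_aZ\ra=\la Y,Z\ra .$$
Thus $U^1_a$ and $U^2_a$ are orthogonal, and $\dim U^1_a+\dim U^2_a\le\dim\p$. (This is an instance of Scott's inequality \cite{Sc}.) On the other hand, (\ref{nest}) says that the multiplication map
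$$F_i:\ K^i_\pi\times_{S_\pi}H\times_{S_0}K^i_0\ \to\ G$$
is onto, so that $\dim U^i_0+\dim U^i_\pi\ge\dim\p$. Adding up, we see that all four inequalities are equalities:
\begin{equation}
\p=U^1_a\oplus U^2_a,\qquad\dim K^i_0+\dim K^i_\pi=\dim\p+\dim S_0+\dim S_\pi. \label{eq}
\end{equation}

In particular, $F_i$ is a map between manifolds of equal dimension. With respect to invariant measures, the modulus $J_i$ of its Jacobian depends only on the middle argument $r\in H$. The differential is the identity along $\h$, and $1-\theta$ is invertible on $\p$ and commutes with $\Ad_r$. Therefore
$$J_i(r)=c_i\,|\Ad_r^{-1}U^i_\pi\wedge U^i_0|,\qquad c_i>0,$$
where $|U\wedge V|$ is the volume spanned in $\p$ by orthonormal bases of $U$ and $V$. This volume is the modulus of the determinant of the projection $U\to V^\perp$. Passing to the adjoint map, we get $|U\wedge V|=|U^\perp\wedge V^\perp|$. By (\ref{eq}), {\it the two Jacobians are proportional}.

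It follows from (\ref{nest}) and (\ref{mon}) that $\Sigma_1=\Sigma_2$, both being the set of conjugates of $\Phi_i(H)$. We can therefore find $r\in H$ such that $\Phi_i(r)$ is a point of this set nearest to the unit element. We replace $m_\pi$ by $\xi_i(r)^{-1}m_\pi r$, which does not depend on $i$ and preserves (\ref{nest}). Then (\ref{short}) holds for both models with the same $X$.

The finite fibres of a real analytic map between compact real analytic manifolds have bounded cardinality \cite{BM}. Almost all fibres of $F_i$ are finite and none is empty, so the change of variables formula gives
$$\vol\,B^i_\e\asymp\int_{H\cap B^i_\e}J_i(r)\,dr .$$
By (\ref{mon}), the domain of integration does not depend on $i$. Hence $\vol\,B^1_\e\asymp\vol\,B^2_\e$. From (\ref{vol}), (\ref{fam}) and (\ref{eq}) we conclude that
\begin{equation}
\dim\el^1=\dim\el^2,\qquad\Gamma^1=\Gamma^2\equiv\Gamma. \label{inv}
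\end{equation}
From now on we write $\tau^i=\tau^i_0$. If $\g'$ is an ideal of $\g_X$ preserved by both $\tau^i$, then the first relation (\ref{eq}) restricts to it and gives
\begin{equation}
\dim(\el^1\cap\g')+\dim(\el^2\cap\g')-2\dim(\s_0\cap\g')=\dim(\p\cap\g'). \label{rig}
\end{equation}

Choose a Weyl chamber containing $X$, and write $\tau^i=\Ad_{g_i}\circ\sigma_i$ with diagram automorphisms $\sigma_i$. Up to exchanging the models, either $\sigma_1=id\ne\sigma_2$, or $G=Spin(8)$ and $\sigma_1,\sigma_2$ are different transpositions of the three outer nodes.

The dimension of a compact Lie algebra has the parity of its rank. By (i) and (\ref{inv}), the numbers of orbits of $\sigma_1$ and of $\sigma_2$ thus have the same parity. For $\sigma_1=id$ this excludes $SU(3)$, $SU(4)$ and all $Spin(2n)$ with $\sigma_2$ of order two. There remain $SU(N)$ with $N\ge5$, $E_6$, and $Spin(8)$ with $\theta$ in a triality class.

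The vector $\sigma_iX$ is dominant and conjugate to $X$, so $\sigma_iX=X$ and $g_i\in G_X$. Hence $\tau^i$ acts as $\sigma_i$ on the center $\z$ of $\g_X$. Its fixed space $\z\cap\el^i=\z\cap\Gamma^\perp$ does not depend on $i$. Now $\z$ has a basis of fundamental coweights, labelled by the simple roots which do not vanish on $X$. So $\sigma_1$ and $\sigma_2$ have the same orbits on these nodes, which in our situation forces both to fix each of them. In other words, {\it every node moved by $\sigma_1$ or $\sigma_2$ belongs to the diagram of $\g_X$}.

Let $\g'$ be the sum of the simple ideals of $\g_X$ which contain a moved node. Inspection of the diagrams leaves three possibilities:
\begin{itemize}
\item[(a)] $\g'$ is the sum of $d$ copies of $su(n)$ permuted cyclically by $\theta$, with $d=2$, $n\ge3$ or with $d=3$, $n=2$;
\item[(b)] $\g_X=\z\oplus\g'$, where $\g'=su(N)$, $N\ge5$, and on $\g'$ the automorphism $\tau^1$ is inner while $\tau^2$ is outer;
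\item[(c)] $X=0$ and $G=E_6$ or $Spin(8)$.
\end{itemize}
To exclude (a) and (b) we use the following remark. The fixed algebra of an inner automorphism of $su(n)$ is block diagonal in some basis. Suppose it is orthogonal to
$$Y_v=i\Bigl(vv^\dagger-{1\over n}\Bigr)$$
for some unit vector $v$. Then each diagonal block of the rank one matrix $vv^\dagger$ is $1/n$ times the identity. So all blocks have size one, and the algebra has dimension $n-1$.

\medskip
In case (a), the cone $\Gamma\cap\g'$ is a Cartesian product over the cycles of $\sigma_1$ on the $d$ copies, and also over those of $\sigma_2$. It is therefore a product over the individual copies. Each copy is moved by some $\tau^i$, and $Y-\tau^iY\in\Gamma$ for all $Y$ in that copy. So the cone projects onto every copy, and it is the whole of $\g'$.

A cycle of $\sigma_i$ of length $c$ contributes to $\el^i$ a subalgebra which projects isomorphically on the fixed algebra of the inner automorphism $(\tau^i)^c$ of one copy. Since $\Gamma$ contains the vectors $Y_v$ of that copy, the remark shows that the contribution has dimension $n-1$. The two permutations have $d+1$ cycles in total, while $\dim(\h\cap\g')\le n^2-1$. Thus (\ref{rig}) requires
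$$(d+1)(n-1)\ge(d-1)(n^2-1),$$
which is false for the listed $d$ and $n$.

\medskip
In case (b), the algebras $\el^1\cap\g'$ and $\el^2\cap\g'$ have the same dimension. Write $\tau^2Y=-b^{-1}Y^Tb$ with $b$ unitary. The elements of $\el^2\cap\g'$ preserve the bilinear form $b$, and hence its symmetric part $b_s$.

If $b_s\ne0$, the Takagi normal form gives a unit vector with $b_sv=c\bar v$, $c>0$. For $Y\in\el^2\cap\g'$ we then have $0=v^Tb_sYv=c\,v^\dagger Yv$, so that $Y_v\in\Gamma$. The remark, applied to $\tau^1$, shows that both algebras have dimension $N-1$. By (i) and (\ref{rig}),
$$2(N-1)\ge N^2-1-N(N+1)/2,$$
which is false for $N\ge5$.

If $b_s=0$, then $\tau^2$ is the symplectic involution. For $Y\in\g'$ orthogonal to $\el^2$, the matrix $b(Y-\lambda)$ is antisymmetric, so $\det(Y-\lambda)$ is a perfect square. All eigenvalues of the elements of $\Gamma\cap\g'$ thus have even multiplicity. But $\el^1\cap\g'$ is a proper block diagonal subalgebra. Its orthogonal complement contains a matrix $E_{jk}-E_{kj}$, whose eigenvalues $\pm i$ are simple. This again contradicts (\ref{inv}).

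\section{Exceptional branes}

In the remaining case (c) we have $m_0=m_\pi$, and we drop the index $a$. The relations (\ref{inv}) and (\ref{rig}) become
\begin{equation}
\dim K^1=\dim K^2=\dim S+{1\over2}\dim\p. \label{half}
\end{equation}

Two further restrictions are available. The first one is similar to the necessary condition of \cite{P}. For central $z$, every $\xi$-conjugacy class is invariant under multiplication by $\xi(z)z^{-1}$. In case (c), these elements for $\xi=\xi_1$ and $\xi=\xi_2$ generate the center of $G$. Since $\Sigma_1=\Sigma_2$ contains the unit element, it contains the whole center. Hence {\it both branes $C^1$, $C^2$ are invariant under the center}.

The second restriction concerns the orbit ${\cal O}\subset{\mathbb P}(V)$ of the highest weight line in an irreducible representation $V$ of $G$.

\medskip\noindent$(*)$ {\it Let $i\ne j$. If the complexification of $K^j$ has an open orbit in $\cal O$, then any two homogeneous $K^i$-invariant polynomials of the same degree are linearly dependent on the cone over $\cal O$.}

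\medskip\noindent To see this, note that the $H$-orbit of the origin in $G/K^i$ is a closed submanifold which, by (\ref{nest}), meets every $K^i$-orbit. Apply this to the orbit of $e^{\e Y}$, with $Y\perp\kk^i$, and let $\e\to0$. We find that $Y$ is $K^i$-conjugate to the projection of an element of $\h$ on $(\kk^i)^\perp$. The operator $1-\tau^i$ commutes with $K^i$, is invertible on $(\kk^i)^\perp$, and coincides with $1-\tau^j$ on $\h$. Applying it, we get
\begin{equation}
(\kk^i)^\perp=\Ad_{K^i}\bigl((\kk^i)^\perp\cap(\kk^j)^\perp\bigr). \label{lin}
\end{equation}

View $\cal O$ as an adjoint orbit with its symplectic form. Then $Z_i={\cal O}\cap(\kk^i)^\perp$ is the zero level of the moment map of $K^i$, and $Z_i/K^i$ is homeomorphic to the invariant theory quotient of $\cal O$ \cite{Ki}. By the hypothesis of $(*)$, $Z_j$ is empty or a single $K^j$-orbit, so it is isotropic. The real algebraic set $Z_i\cap Z_j$ is therefore a finite union of isotropic submanifolds $D$. The moment map of $K^i$ vanishes on $D$, so the action map $K^i\times D\to{\cal O}$ pulls the symplectic form back to zero. By (\ref{lin}), the images of these maps cover $Z_i$.

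If there were two independent invariants of the same degree, $Z_i/K^i$ would have positive dimension. The preimage of its open symplectic stratum \cite{SL} would be a submanifold, open in $Z_i$, on which the form vanishes nowhere. By Sard's theorem, one of our maps would be a submersion into it at some point. This is impossible, and $(*)$ follows.

\medskip
We start with $G=Spin(8)$, where $\dim\p\ge14$ and so $\dim K^i\ge7$. Suppose that $\sigma_1=id$. The center permutes the four outer nodes of the affine diagram transitively, so a center invariant brane has $\dim K^1=4$, $6$ or $12$. The proper subdiagrams of $D_4^{(3)}$ give $\dim K^2=2,4,6,8$ or $14$. This is incompatible with (\ref{half}).

Suppose now that both $\sigma_i$ are transpositions. Let $V_i$ be the real 8-dimensional representation fixed by $\sigma_i$. In $V_i$, the automorphism $\tau^i$ is the conjugation by a matrix $R_i\in O(8)$ of determinant $-1$. Center invariance implies that $R_i$ is conjugate to $-R_i$. The eigenvalues $\pm1$ thus have the same odd multiplicity, and the rotation angles are symmetric under $\phi\to\pi-\phi$. As $\dim K^i\ge7$, this leaves
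$$\kk^i=so(3)\oplus so(3)\oplus so(2)\qquad{\rm or}\qquad\kk^i=u(3).$$

Let $\cal O$ be the quadric of null lines in $V_1\otimes{\mathbb C}$. Under $K^1$, the space $V_1$ splits into three orthogonal summands. The quadratic forms of two of them are independent invariants on the cone over $\cal O$. On the other hand, $V_1$ is a half-spin representation for $\kk^2\subset so(6)\oplus so(2)\subset so(V_2)$. Hence $V_1\otimes{\mathbb C}={\mathbb C}^4\oplus({\mathbb C}^4)^*$, and the null vectors are the pairs $(u,w)$ with $w(u)=0$. The complexification of $K^2$ acts on ${\mathbb C}^4$ as ${\mathbb C}^*\cdot SO(4,{\mathbb C})$ or as $S(GL_1\times GL_3)$. Together with the overall scaling, the first group is transitive on the null pairs with $u^2w^2\ne0$. The second is transitive on those with $u_1w_1\ne0$, because $SL_3$ is transitive on pairs of a vector and a covector with a given non-zero pairing. In both cases there is an open orbit, contrary to $(*)$.

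\medskip
We turn to $G=E_6$, where $\dim\p\ge26$ and so $\dim K^i\ge13$. The center rotates the three arms of the affine diagram. The invariant subdiagrams with $\dim K^1\ge13$ are
$$D_4\ (30),\qquad A_2^3\ (24),\qquad A_1^4\ (14),$$
the dimension of the group being given in brackets. The subdiagrams of $E_6^{(2)}$ with $\dim K^2\ge13$ are
$$F_4\ (52),\quad C_4\ (36),\quad B_3A_1\ (24),\quad B_3,\,C_3\ (22),$$
$$A_3A_1\ (18),\quad A_2^2,\,A_3\ (16),\quad B_2A_1\ (14).$$
Only the dimensions $24$ and $14$ occur in both lists.

The automorphism with fixed algebra $B_3A_1$ has order four. Its square is an inner involution whose fixed algebra contains $so(7)$. That algebra is thus $so(10)\oplus u(1)$ and not $su(6)\oplus su(2)$. So the two candidates for $\kk^2$ are the standard subalgebras
$$so(7)\oplus so(3)\qquad{\rm and}\qquad so(5)\oplus so(3)\oplus so(2)$$
of $so(10)$. We shall use the 27-dimensional representation and its invariant cubic form ${\cal N}$ (see \cite{A}). Under $Spin(10)\cdot U(1)$, a vector splits as $x=x_1+x_{10}+x_{16}$, with charges $4,-2,1$. Under $SU(3)^3$, it is a triple $(P,Q,R)$ of $3\times3$ matrices. In these two descriptions, suitably normalized,
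$${\cal N}=x_1\,x_{10}^2+(x_{16},x_{10}\cdot x_{16})=\det P+\det Q+\det R-{\rm Tr}\,PQR .$$
The highest weight orbit $\cal O$ has complex dimension $16$ and is given by $d{\cal N}=0$.

Let $\dim K^i=24$. The point $P=Q=R=1$ lies on $\cal O$, and its isotropy algebra in $sl_3^3$ is the diagonal $sl_3$. Its orbit has dimension $16$ and is therefore open. But $K^2$ has the quadratic invariants $x_1^2$ and $x_7^2$, where $x_7$ is the 7-dimensional component of $x_{10}$. They are independent, since the cone over $\cal O$ contains the vectors $x=x_1$ as well as the null vectors $x=x_{10}$. This contradicts $(*)$.

Let $\dim K^i=14$. Then (\ref{half}) gives $\dim H=50+2\dim S$, so $H=F_4$ and $\dim S=1$. The group $F_4$ fixes a non-zero vector $x$ with $d{\cal N}(x)=\bar x$. By (\ref{nest}), the orbit $K^2x$ meets all its translates by $G$. Translating by $U(1)$, we find $x_1=0$. The equation $d{\cal N}(x)=\bar x$ then says that $x_{10}$ is null, that $\bar x_{10}$ is quadratic in $x_{16}$, and that $\bar x_{16}$ is bilinear in $x_{10}$ and $x_{16}$. Hence neither component vanishes, and $x_{10}$ is proportional to $e+if$ for an orthonormal pair $e,f\in{\mathbb R}^{10}$.

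Write ${\mathbb R}^{10}=L_5\oplus L_3\oplus L_2$ under $K^2$. Let $Q_j$ be the $2\times2$ Gram matrix of the projections of $e,f$ on $L_j$. These matrices are constant on the orbit, and $Q_5+Q_3+Q_2=1$. For each $g\in SO(10)$ there must be an orthonormal pair whose projections on $L_j$ and on $gL_j$ both have the Gram matrix $Q_j$, for all $j$. The choice $gL_5=L_3\oplus L_2$ gives $Q_5=Q_3+Q_2={1\over2}$. The choice $gL_2\subset L_3$ shows that $Q_3-Q_2$ is positive semidefinite of rank at most one. Therefore $Q_3\ge{1\over4}$ and $Q_2\ne0$.

It follows that the isotropy algebra of $x_{10}$ in $\kk^2$ is an $so(3)\subset so(5)$. Each of its non-zero elements rotates a single plane, so it acts invertibly on spinors and cannot annihilate $x_{16}$. Since $\s$ annihilates $x$, we obtain $\dim S=0$, whereas $\dim S=1$. This contradiction completes the proof of B.

\section{Branes in $SU(3)$}

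Let $G=SU(3)$ and let $\theta$ be the complex conjugation, so that $H=SO(3)$. The ordinary branes have dimension $0$, $4$ or $6$. The twisted ones have dimension $7$, except for the two 5-dimensional branes $SU(3)/SO(3)$ and $SU(3)/SU(2)=S^5$ \cite{S}. Condition (\ref{nest}) requires $\dim K_0+\dim K_\pi\ge5$. Since $\dim C_0+\dim C_\pi$ is even, this means
\begin{equation}
\dim C_0+\dim C_\pi\le10. \label{ten}
\end{equation}
We now show that (\ref{ten}) is also sufficient. Inversion in $G$ shows that the two ends may be exchanged in (\ref{nest}).

In the ordinary case we take diagonal representatives. We may assume that $K_0$ contains the stabilizer $U(2)$ of a coordinate line. Every point of ${\mathbb C}P^2$ is made real by a diagonal unitary matrix, and (\ref{nest}) follows. This is a special case of Theorem A of \cite{Ko}.

In the twisted case, two branes $SU(3)/SO(3)$ are covered by A (or by \cite{P}). So let $C_0=S^5$, and choose its representative so that $K_0$ is the stabilizer of
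$$v={1\over\sqrt3}(1,\omega,\omega^2),\qquad\omega=e^{2\pi i/3}.$$
Then (\ref{nest}) says that $Hv$ meets every $K_\pi$-orbit in the unit sphere of ${\mathbb C}^3$. The set $Hv$ consists of all unit vectors with $u^Tu=0$. It is connected, is invariant under multiplication by phases, and contains $\bar v$.

If $C_\pi=S^5$, we take $K_\pi=K_0$ and set $\psi(u)=v^\dagger u$. If $C_\pi=SU(3)/SO(3)$, we take $m_\pi={\rm diag}(1,\omega,\omega^2)$ and set $\psi(u)=u^Tm_\pi u$. In both cases $\psi$ takes values in the closed unit disc, and its level sets are the $K_\pi$-orbits. In both cases $\psi(v)=1$ and $\psi(\bar v)=0$. Hence $\psi(Hv)$ is the whole disc, and C is proved.

The opposite conclusion was reached in \cite{K} by testing the two 5-dimensional branes at real representatives. Their centralizers then intersect $H$ in subgroups of positive dimension, and (\ref{nest}) does fail. A change of representatives leaves the twisted model as it is, but it changes the ordinary partner and moves the gauge group relative to the slice.

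We close with two comments.

1) Statement B concerns the duality map of \cite{K}. No other map can identify an ordinary model with a model twisted by an outer automorphism either, even if their branes are chosen independently. Indeed, a point of the phase space is a pair $(g(\sigma),J(\sigma))$, and the glueing conditions merely express the end-point derivatives of $g$ through the end-point values of $g$ and $J$. The phase space $M$ thus has the weak homotopy type of the space of paths from $C_0$ to $C_\pi$. This space fibres over $G/K_0\times G/K_\pi$ with fibre $\Omega G$. The number $I=\sum_n(-1)^n\dim(\pi_n\otimes{\mathbb Q})$ is additive in fibrations, and it equals $-\rk K$ for a compact connected group $K$. Hence
$$I(M)=\rk K_0+\rk K_\pi-\rk G .$$
By (i), this equals $\rk G$ for ordinary branes and is strictly smaller for twisted ones. The two phase spaces are therefore not even homotopy equivalent.

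2) All our results are classical. As in \cite{K}, nesting means that the slice meets every gauge orbit. It may meet an orbit more than once, and a comparison of the quantum spectra would have to take these residual identifications into account. Also, symmetry of the branes is sufficient but not necessary for nesting, as the brane $S^5$ shows. For groups other than $SU(3)$ we have not determined the complete list of nested pairs.

\end{document}
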